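# Equilibrium precession of vortices in a finite-temperature Bose-Einstein condensate: An exact law for the precession frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expression for the mean precession frequency of vortices in equilibria of the projected Gross-Pitaevskii equation with fixed norm and angular momentum. It holds at any energy and interaction strength and for any number of vortices, and it assumes neither a condensate nor ergodicity. The frequency is given by the thermodynamic angular velocity $\Omega=(\partial E/\partial L)_{S,N}$ and by explicit corrections that arise when vortices can reach the edges of the observed region. For a single vortex confined to a disc, $\omega_{\rm v}=\Omega-Te^{S_0-S}$, where $S_0$ is the entropy of the field with the vortex pinned on the trap axis. We find an open range of parameters in which the vortex never reaches the axis and $\omega_{\rm v}=\Omega$ exactly. At unit angular momentum per atom we obtain the low-energy precession frequency and radius in closed form. These last two results rest on a stability hypothesis for the central vortex, which we prove at weak coupling.

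## I. Introduction

A vortex displaced from the axis of a trapped condensate orbits that axis. At zero temperature this motion is well understood, and for small displacements its frequency is that of the anomalous Bogoliubov mode [1]. At finite temperature the vortex also exchanges energy and angular momentum with the thermal cloud. Its motion has then been treated by Popov and Hartree-Fock-Bogoliubov theories [2,3], by kinetic simulations [4], and by stochastic point-vortex models [5]. All of these approximate the coupling between condensate and cloud.

Wright, Bradley and Ballagh [6] avoided this separation by simulating the projected Gross-Pitaevskii equation (PGPE) [7] at fixed angular momentum. They found that an off-axis precessing vortex appears as an equilibrium state, and they interpreted it as being in rotational equilibrium with the cloud. Their test of this interpretation assumed a classical moment of inertia for the cloud, and gave only qualitative agreement. The same test was used in their study of vortex arrest [8]. Uniform rotation in equilibrium is expected of a macroscopic body [9], but that argument gives no error term for a fluctuating phase singularity in a finite system.

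A similar situation holds for the condensate phase. Its mean rate of rotation equals the microcanonical chemical potential within Bogoliubov theory [10], and the two have been compared numerically in the PGPE [11]. Exact formulas of Rugh's type express thermodynamic derivatives as ensemble averages [12,13], but not as rates of winding.

In this paper we obtain exact relations for both rates. They turn the rotational equilibrium proposed in Ref. [6] into an identity with explicit corrections, valid for the full nonlinear dynamics. To our knowledge these relations are new. The idea that a mean winding rate is a phase-space volume has precedents in Weyl's mean-motion formula for sums of epicycles [14] and in the theory of asymptotic linking numbers [15]. The Cauchy-Pompeiu formula, which we use below, was applied to such rates by Shelukhin [16]. Derivatives of phase volumes with respect to conserved momenta are the subject of the Duistermaat-Heckman theorem [17].

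Section II defines the system and its ensemble. In Sec. III we derive the laws for the phase and for the vortices. In Sec. IV we apply them to the single-vortex system of Ref. [6] at low energy, and Sec. V gives our conclusions. Technical steps are collected in three appendices.

## II. Formalism

### A. System

We use oscillator units with $k_{\rm B}=1$ and work in the laboratory frame. The two-dimensional field is
$$\psi(\mathbf x)=\sum_{k=1}^{M}c_kY_k(\mathbf x).$$
The $Y_k$ are the Laguerre-Gaussian modes whose radial and angular quantum numbers satisfy $2n+|m|-\Omega_{\rm p}m+1\le E_R$. We assume $0\le\Omega_{\rm p}<1$ and $E_R\ge5$, so that the band contains at least three modes with $m=0$ and modes with $m=1,2,3,4$. Reference [6] used $\Omega_{\rm p}=0.35$ and $E_R=30$. We are free to change the orthonormal basis within each sector of given $m$.

The PGPE is $i\dot c_k=\partial H/\partial c_k^*$, with
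$$H=\int d^2x\,\Big[\psi^*h\psi+\frac\lambda2|\psi|^4\Big],\qquad h=\frac12(-\nabla^2+r^2). \tag{1}$$
It conserves $H$, the norm $\mathcal N=\sum|c_k|^2$, the angular momentum $\mathcal L=\sum m_k|c_k|^2$, and the measure $dc=\prod d^2c_k/\pi$.

### B. Microcanonical formalism

For a function $A$ of the field we write
$$[A]=\int dc\;\delta(\mathcal N-N)\,\delta(\mathcal L-L)\,A. \tag{2}$$
The energy is restricted by a window $f(H-E)$, where $f\ge0$ is smooth, compactly supported and as narrow as we please. Let $F(e)=\int_e^\infty f(e')\,de'$. We abbreviate $f(H-E)$ and $F(H-E)$ to $f$ and $F$, and assume $[f]>0$. Two averages occur:
$$\langle A\rangle=\frac{[fA]}{[f]},\qquad \langle A\rangle_F=\frac{[FA]}{[F]}. \tag{3}$$
The first is the microcanonical average. The second extends over the interior of the energy shell.

The entropy is $S=\ln Z$ with $Z(E,N,L)=[F]$. For a narrow window $Z$ is proportional to the phase volume enclosed by the shell, so $S$ is the Gibbs volume entropy [18]. The relation $T\,dS=dE-\mu\,dN-\Omega\,dL$ defines
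$$T=\frac{Z}{[f]},\qquad \mu=-\frac{\partial_NZ}{[f]},\qquad \Omega=-\frac{\partial_LZ}{[f]}. \tag{4}$$
We show below that these derivatives exist. This needs proof because the constraint surface is singular at $L=N$, the case studied in Ref. [6].

## III. Results

### A. Phase evolution

We first consider the mean rate at which the phase turns at a point $\mathbf x$ of radius $r$, and the corresponding rate for a mode:
$$\nu(r)=-\langle\partial_t\arg\psi(\mathbf x)\rangle,\qquad \nu_k=-\langle\partial_t\arg c_k\rangle .$$
Let $W(r)$ be the winding number of $\psi$ on the circle of radius $r$, which is the net vortex charge inside it. We set $W(0)=0$ and $\overline W=\langle W\rangle_F$. We also define
$$K(r)=\sum_k|Y_k(\mathbf x)|^2,\qquad p(r)=\langle\delta^2(\psi(\mathbf x))\rangle_F,\qquad \chi(r)=\pi TK(r)p(r). \tag{5}$$
Thus $K$ is the local density of modes, and $p$ is the probability density for the field to vanish at $\mathbf x$.

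**Result 1.** *For every coupling $\lambda$, every $(E,N,L)$ with $[f]>0$, and every $r\ge0$,*
$$\nu(r)=\mu+\Omega\,\overline W(r)-T\,\partial_L\overline W(r)+\chi(r). \tag{6}$$
*For every mode,*
$$\nu_k=\mu+m_k\Omega+Te^{S_k-S}, \tag{7}$$
*where $S_k$ is the entropy of the system with mode $k$ removed.*

To derive these relations, let $\zeta=\sum_ky_kc_k$ stand for either $\psi(\mathbf x)$ or a single amplitude. Put $K_\zeta=\sum|y_k|^2$ and $\mathcal D=\sum_ky_k\,\partial/\partial c_k^*$. The PGPE gives $i\dot\zeta=\mathcal DH$, and therefore
$${\rm Re}\frac{\mathcal DH}{\zeta}=-\partial_t\arg\zeta\equiv\nu_\zeta,\qquad \frac{\mathcal D\mathcal N}{\zeta}=1,\qquad {\rm Re}\frac{\mathcal D\mathcal L}{\zeta}\equiv m_\zeta. \tag{8}$$
Here $m_\zeta=m_k$ for an amplitude, and $m_\zeta=\partial_\theta\arg\psi(\mathbf x)$ for the field at a point.

We have $\mathcal D\zeta=0$ and $\mathcal D\zeta^*=K_\zeta$. The Cauchy-Pompeiu formula $\partial_{\zeta^*}\zeta^{-1}=\pi\delta^2(\zeta)$ then gives, for any smooth $G$ of compact support,
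$$\int dc\,\frac{\mathcal DG}{\zeta}=-\pi K_\zeta\int dc\,G\,\delta^2(\zeta). \tag{9}$$
We choose $G=F(H-E)\,\tau(\mathcal N,\mathcal L)$, with $\tau$ an arbitrary test function. By Eq. (8),
$${\rm Re}(\mathcal DG/\zeta)=-f\nu_\zeta\tau+F\,\partial_N\tau+Fm_\zeta\,\partial_L\tau .$$
Hence, as distributions in $(N,L)$,
$$[f\nu_\zeta]=-\partial_NZ-\partial_L[Fm_\zeta]+\pi K_\zeta[F\delta^2(\zeta)]. \tag{10}$$

Appendix A shows that each bracket in Eq. (10) is continuous in $(N,L)$. Applying Eq. (10) to one amplitude with $m=0$ and one with $m=1$, we see that $\partial_NZ$ and $\partial_LZ$ are continuous. So $Z$ is continuously differentiable. For $\zeta=\psi(\mathbf x)$ it follows in turn that $\partial_L[Fm_\zeta]$ is continuous. Equation (10) therefore holds at every $(N,L)$, with ordinary derivatives.

For an amplitude, $\pi[F\delta^2(c_k)]=e^{S_k}$, and division by $[f]$ gives Eq. (7). For the field at a point, rotational invariance allows us to average $m_\zeta$ around the circle, so that $[Fm_\zeta]=Z\overline W$. Division by $[f]$ then gives Eq. (6).

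### B. Vortex precession

We measure precession by counting the vortices that cross a fixed radial segment $r_1\le r\le r_2$. The count uses the relation between vortex motion and phase slip [19]. Let $C(t)$ be the winding number of $\psi$ around the space-time rectangle swept out by the segment between times $0$ and $t$:
$$2\pi C(t)=\int_0^t dt'\,\big[\nu_{\psi(r_2)}-\nu_{\psi(r_1)}\big]+\Phi(t)-\Phi(0),\qquad \Phi=\int_{r_1}^{r_2}dr\,\partial_r\arg\psi. \tag{11}$$
A vortex of charge $q$ contributes $q$ when it crosses anticlockwise and $-q$ when it crosses clockwise. The definition allows for the creation and annihilation of pairs.

By Appendix A and stationarity, the integral of $|\psi|^{-1}$ around the rectangle has finite mean. A zero of the smooth function $\psi$ on the boundary would make this integral diverge. So $C(t)$ is defined with probability one. It is integrable, because the derivatives of $\psi$ are bounded at fixed $N$.

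The count is additive in time. By Birkhoff's theorem, $2\pi C(t)/t$ converges along almost every trajectory as $t\to\infty$ through the integers. We denote the ensemble mean of this limit by $\omega_{\rm v}$. If the annulus always contains a single vortex of unit charge, the limit is its time-averaged angular velocity. If the shell is ergodic, almost every trajectory has the same limit.

Stationarity gives $\langle\Phi(t)\rangle=\langle\Phi(0)\rangle$, so $\omega_{\rm v}=\nu(r_2)-\nu(r_1)$. Equation (6) now yields our main result.

**Result 2.** *Let $Q=W(r_2)-W(r_1)$ be the net vortex charge in the annulus, and $\overline Q=\langle Q\rangle_F$. Then*
$$\boxed{\;\omega_{\rm v}=\Omega\,\overline Q-T\,\partial_L\overline Q+\chi(r_2)-\chi(r_1).\;} \tag{12}$$

The corrections to rigid rotation involve only the distribution of $Q$ and the field on the two bounding circles. To state two special cases, call a field *accessible* if it has norm $N$, angular momentum in a neighborhood of $L$, and energy not above the top of the window.

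Suppose first that no accessible field vanishes on either circle, and that all have the same $Q$. Then every correction is zero:
$$\omega_{\rm v}=Q\,\Omega. \tag{13}$$
This holds however irregularly the vortices move between the circles. At a regular value of $(H,\mathcal N,\mathcal L)$ both sides are continuous in the energy, and the window can be shrunk to a sharp shell.

Suppose next that every accessible field has exactly one vortex, of unit charge, in $r<R$, and none on $r=R$. We take $r_1=0$ and $r_2=R$. In a suitable basis of the $m=0$ sector, $\psi(0)$ is $\sqrt{K(0)}$ times a single amplitude. Therefore
$$\omega_{\rm v}=\Omega-Te^{S_0-S}, \tag{14}$$
where $S_0$ is the entropy of the field constrained by $\psi(0)=0$. On average such a vortex never overtakes the thermodynamic rotation. Its lag is fixed by the entropy cost of placing it on the axis.

### C. Rotational properties of the field

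Equation (9) also applies to the grand-canonical weight $G=\exp[-(H-\mu\mathcal N-\Omega\mathcal L)/T]$, provided it decays at infinity. With all averages taken in that ensemble it gives
$$\nu=\mu+\Omega\overline W+\pi TKp .$$
The signed vortex density is $n_{\rm v}=\overline W'/2\pi r$, and the azimuthal vortex current is $j_{\rm v}=\nu'/2\pi$. Thus, as distributions in $r$,
$$j_{\rm v}=\Omega r\,n_{\rm v}+\frac T2\frac{d}{dr}(Kp). \tag{15}$$
The equilibrium vortex current is rigid rotation plus a term with the form of a magnetization current. This applies equally to a vortex lattice and to the thermal vortices outside the condensate.

The ideal gas provides an independent check. There $\psi(\mathbf x)$ is Gaussian, with variance $n=\sum n_k|Y_k|^2$, where $n_k=T/(E_k-\mu-\Omega m_k)$ and $E_k$ is the mode energy. Gaussian regression gives
$$\nu=\frac1n\sum n_kE_k|Y_k|^2,\qquad \overline W=\frac1n\sum n_km_k|Y_k|^2,\qquad p=\frac1{\pi n},$$
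and these satisfy the identity.

The results also bear on two observations in Ref. [6].

- At $E=1.05E_{\rm g}$, with $E_{\rm g}$ the energy of the central vortex, the coherent $m=0,1,2$ components had frequencies $10.10$, $10.35$ and $10.60$. This is the ladder (7), with $\mu\approx10.10$, $\Omega\approx0.25$ and small corrections.
- At $E=1.10E_{\rm g}$ the vortex radius was $2.04$ with standard deviation $0.09$. This suggests, but does not prove, that the corrections in Eq. (12) are negligible for an annulus around the orbit. If they are, and the trajectory is ergodic, then the measured precession frequency is $\Omega$ itself. Any mismatch with the estimated rotation of the cloud must then come from that estimate.

## IV. Dependence of the precession on internal energy

### A. Excitations of the central vortex

We now show that Eqs. (13) and (14) do apply to the trapped gas, and we evaluate them at low energy. Our first hypothesis concerns the ground state.

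**(H1)** At $L=N$ the energy has its minimum $E_{\rm g}$ only at the phase multiples of one field $\phi=\phi(r)e^{i\theta}$. This field has $\phi'(0)\neq0$ and no other zero in $r\le R$.

Near this state we write
$$\psi=e^{i\vartheta}\Big(\sqrt{1-\|w\|^2/N}\,\phi+w\Big),\qquad w\perp\phi .$$
The norm constraint leaves Lebesgue measure in $w$. Exactly,
$$\mathcal L=N+\Lambda(w),\qquad \Lambda(w)=\int d^2x\,w^*(L_z-1)w .$$
The field $\phi$ minimizes $H$ in the $m=1$ sector, and by symmetry it is a critical point at fixed norm. Hence $H=E_{\rm g}+H_2(w)+O(\|w\|^3)$, with $H_2$ quadratic.

Suppose that $H_2-\Omega_0\Lambda$ is positive definite for some $\Omega_0$. Since $H_2$ and $\Lambda$ Poisson commute, one Bogoliubov transformation diagonalizes both [20]:
$$\Lambda=\sum_jl_j|b_j|^2,\qquad H_2-\Omega\Lambda=\sum_j\big[\omega_j^0-(\Omega-\Omega_0)l_j\big]|b_j|^2,\qquad \omega_j^0>0. \tag{16}$$
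The integers $l_j$ are the values of $m_k-1$ on the complement of $\phi$. Rotational symmetry requires
$$w(0)=\sum_{l_j=-1}u_jb_j+\sum_{l_j=1}v_jb_j^* \tag{17}$$
for some constants $u_j$ and $v_j$.

**(H2)** Such an $\Omega_0$ exists. As $\Omega$ is lowered from $\Omega_0$, the first coefficient in Eq. (16) to vanish belongs to a single mode $a$, with $l_a=-1$ and $u_a\neq0$.

This is the anomalous mode, and we call the value of $\Omega$ at which it softens $\Omega_a$. Then
$$H_2=\Omega_a\Lambda+\sum_{j\ne a}\omega_j|b_j|^2,\qquad \omega_j>0. \tag{18}$$

Appendix C proves (H1) and (H2) for every band of Sec. II A and every $R$, when $g=\lambda N>0$ is small enough. For the stronger coupling of Ref. [6] they describe the ground state reported there, with $\Omega_0=0.35$ and $\Omega_a=0.2034$. We have not proved them in that case.

### B. Rotational symmetry breaking

**Result 3.** *Assume* (H1) *and* (H2).

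(a) *If $L$ is close enough to $N$ and the window lies below $E_{\rm g}+\delta$, for a sufficiently small $\delta>0$, then every trajectory has exactly one vortex in $r\le R$ at all times. Equation (14) holds.*

(b) *There is an $\Omega'<\Omega_a$ with the following property. For $L=N-\eta$ with $\eta>0$ small, the range of attainable energies below $E_{\rm g}-\Omega'\eta$ is a nonempty interval. In this range the vortex is off axis at all times on every trajectory, and $\omega_{\rm v}=\Omega$ exactly.*

For (a), compactness and (H1) place all accessible fields as close as we like to the phase multiples of $\phi$. Since the band is finite, they are also close in the $C^1$ norm on the disc. The simple zero of $\phi$ therefore persists, and no other zero appears.

For (b), the form $H_2-\Omega_a\Lambda$ vanishes only when the anomalous mode alone is excited. In that case $w(0)=u_ab_a\neq0$. The form is thus positive definite on the subspace $w(0)=0$, and so is $H_2-\Omega'\Lambda$ for some $\Omega'<\Omega_a$. Every field near $\phi$ with $\psi(0)=0$ and $\Lambda=-\eta$ then has
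$$H\ge E_{\rm g}-\Omega'\eta .$$
On the other hand, exciting only the anomalous mode, with $|b_a|^2=\eta$, gives
$$H=E_{\rm g}-\Omega_a\eta+O(\eta^{3/2}),$$
which is smaller for small $\eta$. Between these energies no field vanishes at the origin, so the correction in Eq. (14) is zero.

### C. Precession frequency and vortex displacement

At $L=N$ the axis is accessible and the correction must be calculated. We consider the limit $E\to E_{\rm g}$, which lies below the energies analyzed in Ref. [6].

Let the $b_j$ with $j\ne a$ be independent complex Gaussian variables of variance $1/\omega_j$, with expectation $\mathbb E$. Define
$$X=\sum_{j\ne a}l_j|b_j|^2,\qquad \xi=\frac{w(0)}{u_a}-b_a,\qquad \kappa=\frac{K(0)}{|u_a|^2}. \tag{19}$$
By Eq. (17), $\xi$ does not involve $b_a$. Let $P$ be the probability that $X>0$. Let $\rho$ and $\rho'$ be the probability densities at zero of $X$ and of $X-|\xi|^2$.

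**Result 4.** *Assume* (H1) *and* (H2), *and take $L=N$ with the window $f((H-E_{\rm g})/\epsilon)$. As $\epsilon\to0$, whatever the shape of $f$,*
$$\Omega\to\Omega_a+\frac\rho P,\qquad \omega_{\rm v}\to\Omega_a+\frac{\rho-\kappa\rho'}{P}, \tag{20}$$
*and the vortex radius satisfies*
$$\frac{\langle r_{\rm v}^2\rangle}{\langle H-E_{\rm g}\rangle}\to\frac{|u_a|^2}{|\phi'(0)|^2}\;\frac{\mathbb E\big(X+|\xi|^2\,\big|\,X>0\big)}{M-2}. \tag{21}$$

The derivation is given in Appendix B. To bound the shifts in Eq. (20), take $t>0$ with $\omega_j+tl_j>0$ for all $j\neq a$, and put
$$\Pi(t)=\prod_{j\ne a}\frac{\omega_j}{\omega_j+tl_j},\qquad B=\min_{l_j\ge2}\frac{\omega_j}{l_j}.$$
Let $\sigma(t)$ be the variance of $\xi$ when each $\omega_j$ is replaced by $\omega_j+tl_j$. If $t\sigma<1$, then
$$1-P\le\Pi,\qquad \rho\le(B+t)\Pi,\qquad \rho'\le\frac{(B+t)\Pi}{1-t\sigma}. \tag{22}$$

Indeed, Gaussian integration gives $\mathbb Ee^{-tX}=\Pi$ and $\mathbb Ee^{-t(X-|\xi|^2)}=\Pi/(1-t\sigma)$. The first bound is Markov's inequality. For the other two, note that the density of a variable at zero equals its exponential moment times its density at zero in the exponentially reweighted distribution. In either reweighted distribution, the mode attaining $B$ contributes an independent exponential variable of rate $B+t$, since it does not enter $\xi$. The reweighted density is therefore at most $B+t$.

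Every mode with $l_j>0$ contributes a factor smaller than one to $\Pi$. At weak coupling Appendix C gives
$$\lim_{\epsilon\to0}\omega_{\rm v}=\Omega_a+O(g^{m_*-1}), \tag{23}$$
and likewise for $\Omega$. Here $m_*$ is the largest angular momentum in the band, which is $44$ for the projector of Ref. [6].

These formulas explain why heating displaces the vortex. When $\Pi$ is small, each ordinary quasiparticle mode has occupation close to $T/\omega_j$. The constraint $\Lambda=0$ then forces about $T\sum_{j\ne a}l_j/\omega_j$ quanta into the anomalous mode. This holds $\Omega$ at $\Omega_a$, much as a condensate holds $\mu$ at the lowest single-particle energy. The precession radius grows as $(E-E_{\rm g})^{1/2}$.

## V. Summary and Conclusions

We have shown that the mean precession of vortices in any fixed-$(N,L)$ equilibrium of the PGPE obeys the exact law (12). It follows from the Josephson-type relation (6) for the phase. Neither relation requires a decomposition into condensate and cloud, a moment of inertia, or a thermodynamic limit.

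For a single confined vortex the departure from co-rotation is $Te^{S_0-S}$. Under hypotheses that we proved at weak coupling, it vanishes on an open set of parameters. At unit angular momentum per atom we evaluated it in closed form at low energy.

The results concern the classical field with a finite cutoff. They determine ensemble means, and they fix the frequency of an individual trajectory only when the shell is ergodic. At the energies simulated in Ref. [6] the law is exact, but we have not bounded its correction terms there. The rate at which the vortex angle diffuses about its mean motion also remains open.

## Appendix A: Continuity of the constrained averages

Let $\zeta$ be $\psi(\mathbf x)$ or an amplitude, and let $A$ be continuous. We show that $[A]$, $[A/\zeta]$ and $[A\delta^2(\zeta)]$ are finite and continuous in $(N,L)$. We also show that $[|\psi(\mathbf x)|^{-1}]$ is bounded for $\mathbf x$ in a bounded set.

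For $\zeta=\psi(\mathbf x)$, choose the basis of the $m=0$ sector so that only one mode, with amplitude $\alpha$, is nonzero at $\mathbf x$. Then $\zeta=s\alpha+\zeta_1$, where $s\ge\pi^{-1/2}e^{-r^2/2}$ and $\zeta_1$ depends only on amplitudes with $m\ne0$. When $\zeta$ is itself an amplitude, set $\alpha=\zeta$.

Select four further amplitudes: $\beta$ and $\gamma$ with $m=0$, and $\beta'$ and $\gamma'$ with $m\ne0$. Solve the angular-momentum constraint for $|\beta'|^2$ and the norm constraint for $|\beta|^2$. Equation (2) becomes a constant times a Lebesgue integral over the other amplitudes and the phases of $\beta$ and $\beta'$. Its domain is the bounded region where the solutions satisfy $|\beta|^2\ge0$ and $|\beta'|^2\ge0$.

Since $\beta'$ does not depend on the $m=0$ amplitudes, we can replace $\alpha$ by $\zeta$ as an integration variable, with constant Jacobian. The solution $|\beta|^2$ is strictly monotonic in $|\gamma|^2$, and $|\beta'|^2$ is strictly monotonic in $|\gamma'|^2$. The boundary of the domain therefore has measure zero, even at fixed $\zeta$. As $|\zeta|^{-1}$ is locally integrable in the plane, dominated convergence gives all the claims.

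Continuity also shows that $[A]$ is independent of the choice of eliminated modes, and is invariant under rotations and under the PGPE. Each statement holds after integration against a test function of $(N,L)$, and hence holds pointwise.

## Appendix B: Low-energy limit

Put $w=\sqrt\epsilon\,\tilde w$ and $L=N+\epsilon y$. By (H1) and the positivity of $H_2-\Omega_0\Lambda$, the accessible $\tilde w$ with $|y|\le1$ lie in a bounded set independent of $\epsilon$. On that set $(H-E_{\rm g})/\epsilon$ converges to $H_2(\tilde w)$ with all derivatives.

After inserting a smooth cutoff in $\Lambda$, the brackets $Z$ and $[f]$ are powers of $\epsilon$ times integrals of the form
$$\int d\tilde w\,G_\epsilon\,\delta(\Lambda-y).$$
The functions $G_\epsilon$ have a common compact support and converge with all derivatives. The Fourier transform of this integral in $y$ is $\int d\tilde w\,G_\epsilon e^{-it\Lambda}$. Stationary phase in three complex amplitudes with $m\ne1$ bounds it by $(1+|t|)^{-3}$ times a fixed $C^k$ norm of $G_\epsilon$. So the integral and its $y$ derivative both converge. The same argument applies on the subspace $w(0)=0$.

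The powers of $\epsilon$ cancel in $\Omega$ and in $Te^{S_0-S}$. We may therefore replace $H-E_{\rm g}$ by $H_2$.

Let $n=M-2$ and $U=\sum_{j\ne a}\omega_j|b_j|^2$. The constraint $\Lambda=y$ gives $|b_a|^2=X-y$. By Eq. (18), the phase volume below energy $e$ is
$$\Gamma(e,y)=\int\prod_{j\ne a}\frac{d^2b_j}{\pi}\;\Theta(e-\Omega_ay-U)\,\Theta(X-y).$$
For the pinned volume $\Gamma_0$ we insert $\pi K(0)\delta^2(w(0))$ before integrating over $b_a$. This sets $b_a=-\xi$, supplies a factor $\kappa$, and leaves
$$\Gamma_0(e,0)=\kappa\int\prod_{j\ne a}\frac{d^2b_j}{\pi}\;\Theta(e-U)\,\delta(X-|\xi|^2).$$

At $y=0$, scaling shows that $\partial_e\Gamma$, $\partial_y\Gamma$ and $\Gamma_0$ are each proportional to $e^{n-1}$. Integration against $\exp(-e)$ fixes the constants:
$$\partial_e\Gamma=cP\,e^{n-1},\qquad -\partial_y\Gamma=c(\Omega_aP+\rho)\,e^{n-1},\qquad \Gamma_0=c\kappa\rho'\,e^{n-1},$$
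where $c^{-1}=(n-1)!\prod_{j\ne a}\omega_j$. Their ratios do not depend on $e$, and so do not depend on the window. Equations (4) and (14) now give Eq. (20).

The vortex lies at the complex position $-w(0)/\phi'(0)+O(\epsilon)$. Averaging $|w(0)|^2=|u_a|^2|b_a+\xi|^2$ over the phase of $b_a$ gives $|u_a|^2(X+|\xi|^2)$. By scaling, the ratio in Eq. (21) can be evaluated with the weight $\exp(-U)\Theta(X)$, for which the mean of $U$ is $n$. This gives Eq. (21).

## Appendix C: Weak coupling

Rescale the field so that $N=1$ and $\lambda=g$, and put $V=\frac12\int|\psi|^4$. The operator $D=h-L_z-1$ vanishes on the lowest Landau level (LLL) and is at least $2$ on its complement. Within the band, the LLL is spanned by
$$Y_m=\frac{z^me^{-r^2/2}}{\sqrt{\pi m!}},\qquad 0\le m\le m_*,\qquad z=re^{i\theta}.$$
Writing $\Omega=1-gk/8\pi$, we have
$$H-\Omega\mathcal L=1+\int\psi^*D\psi+\frac g{8\pi}(8\pi V+k\mathcal L). \tag{C1}$$

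**Location of the minimizers.** Comparison with $Y_1$ shows that, as $g\to0$, every limit of minimizers at $\mathcal L=1$ is an LLL field $u$ with $V\le1/8\pi$. We identify $u$ by a known argument [21,22].

One has $\int|u|^4=\|P_0(u\otimes u)\|^2/2\pi$, where $P_0$ projects onto zero relative angular momentum. The relative angular momentum $L_{\rm rel}$ is even and nonnegative, so $P_0\ge1-L_{\rm rel}/2$. Its mean is $\mathcal L-|\langle u,\hat bu\rangle|^2\le1$, where $\hat b$ is the LLL lowering operator. Hence $V\ge1/8\pi$, and equality requires $L_{\rm rel}\in\{0,2\}$.

If $u$ is the Gaussian times a polynomial of degree $d$, then $u\otimes u$ has degree $2d$ in the relative coordinate. Equality thus forces $d\le1$, and $\mathcal L=1$ forces $u=Y_1$ up to a phase.

**Stability.** We expand about $Y_1$, using $\int|Y_1Y_m|^2=(m+1)/(2^{m+2}\pi)$ and $Y_0Y_2=Y_1^2/\sqrt2$. The quadratic part of $8\pi V+k\mathcal L$ on the LLL is
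$$(1-k)|b_a|^2+k|b_d|^2+\sum_{m=3}^{m_*}\Big[k(m-1)+\frac{4(m+1)}{2^m}-2\Big]|c_m|^2. \tag{C2}$$
Here $b_a=\sqrt2c_0+c_2^*$ and $b_d=c_0^*+\sqrt2c_2$ are canonical amplitudes with $l=-1$ and $l=1$. They are the familiar anomalous and dipole modes [1].

The form (C2) is positive definite at $k=1/2$. In Eq. (C1), the term containing $D$ dominates in all other directions when $g$ is small. At $k=1/2$, therefore, $H-\Omega\mathcal L$ has a positive definite Hessian throughout a ball about $Y_1$ whose radius does not depend on $g$.

The minimizer $\phi$ of $H$ in the $m=1$ sector is a critical point, and it equals $Y_1+O(g)$. It is thus the unique minimizer in the ball. For small $g$ the ball contains all minimizers at $\mathcal L=1$, up to phase. Since $\phi\to Y_1$ in $C^1$, this proves (H1) and the existence of $\Omega_0$.

**Spectrum.** We apply finite-dimensional degenerate perturbation theory about $D$ [23]. It shows that $m_*$ Bogoliubov modes tend to those of Eq. (C2), with frequencies equal to $g/8\pi$ times the displayed coefficients, up to $o(g)$. All other modes have bounded amplitudes and frequencies at least $2-O(g)$.

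As $k$ increases from $1/2$, the anomalous mode is the first to soften, at $\Omega_a=1-g/8\pi+o(g)$. Since $c_0=\sqrt2b_a-b_d^*$, we have $|u_a|^2\to2/\pi$ and $|v_d/u_a|^2\to1/2$. This proves (H2).

Finally, fix a small $t>0$. The $m_*-1$ LLL modes other than $a$ have $l_j\ge1$ and $\omega_j=O(g)$, and the remaining factors of $\Pi$ are bounded. So $\Pi(t)=O(g^{m_*-1})$. Also $t\sigma(t)\to\frac12+O(t)<1$, while $\kappa$ and $B$ stay bounded. Equation (23) follows from Eqs. (20) and (22).
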